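\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{THM}{Main Result}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\def\s{\subseteq}
\def\br{\blacktriangleright}
\def\cont{\mathfrak c}
\def\zfc{\textsf{ZFC}}
\def\ch{\textsf{CH}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{The Lindel\"of degree of a product of two Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that in the constructible universe, every uncountable cardinal below the first inaccessible
is the Lindel\"of degree of a product of two regular Lindel\"of spaces. The construction uses squares and no cardinal arithmetic.
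We also prove, in \zfc, that the least $\omega_1$-strongly compact cardinal is the exact bound
on the tightness of a product of two countably tight spaces.
\end{abstract}

\maketitle

\section{Background}
All spaces are regular and Hausdorff, and $\cont:=2^{\aleph_0}$.
The \emph{Lindel\"of degree} $\ell(X)$ of a space $X$ is the least infinite cardinal $\kappa$ such that every open cover of $X$ has a subcover of size $\le\kappa$.
The \emph{tightness} $t(X)$ is the least infinite cardinal $\kappa$ such that every point in the closure of a set $A\s X$ is in the closure of a subset of $A$ of size $\le\kappa$.
The space is \emph{Lindel\"of} if $\ell(X)=\aleph_0$, and \emph{countably tight} if $t(X)=\aleph_0$.

The square of the Sorgenfrey line shows that a product of two Lindel\"of spaces can have Lindel\"of degree $\cont$.
It is an old problem whether \zfc\ provides a larger value (see \cite{HJ}).
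Its companion is Arhangel'skii's problem, which asks whether a Lindel\"of space whose points are $G_\delta$ must have size $\le\cont$.

Shelah \cite{Sh} forced \ch\ together with examples reaching $\aleph_2$ for both problems, and Velleman \cite{Ve} obtained such examples in $L$.
Gorelic \cite{Go1,Go2} forced examples reaching $2^{\aleph_1}$. For Arhangel'skii's problem,
Knight \cite{Kn} built a space of size $\aleph_\omega$ from flat morasses, and Dow \cite{Dow} built one of size $2^{\aleph_1}$ from $\diamondsuit^*$.
Developing Dow's method, Usuba \cite{U1,U2} derived examples for both problems from $\ch+\square(\omega_2)$.
So, under \ch, the bound $\cont$ requires large cardinals.

An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter.
Bagaria and Magidor \cite{BM} proved that such a cardinal bounds the Lindel\"of degree of every product of Lindel\"of spaces.
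Usuba \cite{U3,U4} showed that after adding a Cohen real, the least such cardinal is the exact bound on $\ell(X\times Y)$ for Lindel\"of $X,Y$,
and also on $t(X\times Y)$ for countably tight $X,Y$. Thus, arbitrarily large gaps can be produced by forcing. Three questions remain:
\begin{enumerate}
\item How large can $\ell(X\times Y)$ be for Lindel\"of spaces $X,Y$ in $L$, where no generic real is available? We know of no earlier example that goes beyond $\aleph_\omega$.
\item Does the bound $\cont$, in either of the two problems, require large cardinals when \ch\ fails?
\item (Usuba, \cite{U4}) Does \zfc\ prove that the least $\omega_1$-strongly compact cardinal is the exact bound on the tightness of a product of two countably tight spaces?
\end{enumerate}
We answer the first question up to the least inaccessible cardinal, and the other two in full.
We do not decide the two original problems in \zfc.

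The Dow--Usuba method starts with a space of branches through a tree. It replaces each branch by a set of reals,
using a resolution in the sense of Fedorchuk \cite{Fe}. This needs a locally constant function that tells apart the ways of approaching the branch.
Along a branch of cofinality $\ge\omega_2$, the pressing down lemma makes any such function eventually constant, and the method stops.

To go further, we use a construction that has parallels with the one by which Rinot \cite{Ri}, building on Hajnal \cite{Ha}, obtained arbitrarily large failures of Hedetniemi's conjecture.
There, the vertices are initial segments of a global object that does not exist, and the product is analyzed by comparing two such segments.
The factors are tied to disjoint sets, and a square sequence carries the construction through limit stages.
Here, the points lie over initial segments of a cofinal branch that does not exist. Comparing two segments returns a point of the example
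already built at the previous cardinal, and the factors omit disjoint parts of that example.
The comparison maps are defined on the resolved space itself, and the coherence of the square sequence makes them continuous.

\begin{THM} Suppose that $\kappa\ge\cont$ is a cardinal, that no cardinal in $(\cont,\kappa]$ is weakly inaccessible,
and that $\square_\lambda$ holds for all cardinals $\lambda\in[\cont,\kappa)$.
Then there are zero-dimensional spaces $X_0,X_1$ of size $\kappa$ such that:
\begin{itemize}
\item $X_0$ and $X_1$ are Lindel\"of;
\item $X_0\times X_1$ has a closed discrete subset of size $\kappa$.
\end{itemize}
\end{THM}
\begin{cor}\label{corL} In $L$, every uncountable cardinal with no inaccessible cardinal at or below it
is equal to $\ell(X_0\times X_1)$ for some Lindel\"of spaces $X_0,X_1$.
\end{cor}
\begin{cor}\label{corM} If $\ell(X_0\times X_1)\le\cont$ for all Lindel\"of spaces $X_0,X_1$, then $\cont^+$ is Mahlo in $L$.
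\end{cor}
Section~\ref{sec3} treats products of $n+1$ spaces and products of topological groups.
Section~\ref{sec4} treats points $G_\delta$ and answers Question~(3).

\section{Proof of the main result}\label{sec2}
Fix a positive integer $n$. The main result needs only $n=1$, and the general case will be used in Section~\ref{sec3}.

\begin{defi} A \emph{frame} is a triple $(K,D,h)$, where $K$ is a zero-dimensional space, $D$ is a set of isolated points of $K$, and $h:K\setminus D\rightarrow n+1$.
For $i\le n$, write $K[i]:=K\setminus h^{-1}\{i\}$.
\end{defi}

Since $\bigcap_{i\le n}K[i]=D$, the diagonal of $K^{n+1}$ meets $\prod_{i\le n}K[i]$ exactly in $\{(d,\ldots,d)\mid d\in D\}$.
So this set is closed and discrete in $\prod_{i\le n}K[i]$. Our task is to find frames in which $D$ is large and each $K[i]$ is Lindel\"of.

Fix a frame $(K^*,D^*,h^*)$ with $|K^*|=|D^*|=\cont$. It will be specified at the end of the proof.

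\begin{defi} A cardinal $\lambda$ is \emph{reachable} if there is a frame $(K,D,h)$ with $|K|=|D|=\lambda$ such that for every $i\le n$ and every space $E$:
if $E\times K^*[i]$ is Lindel\"of, then so is $E\times K[i]$.
\end{defi}

Of course, $\cont$ is reachable.

\begin{lemma}\label{rem} Suppose that $(K,D,h)$ is a frame and $E\times K[i]$ is Lindel\"of.
Let $\mathcal V$ be a family of open subsets of $E\times K$ that covers $E\times(K[i]\setminus D)$.
Then there is a countable $A\s D$ such that countably many members of $\mathcal V$ cover $E\times(K[i]\setminus A)$.
\end{lemma}
\begin{proof} Take a countable subcover of $\mathcal V\cup\{E\times\{d\}\mid d\in D\}$.
\end{proof}

\begin{lemma}\label{sum} If $\mu$ is reachable, then any sum of $\mu$ many reachable cardinals is reachable.
\end{lemma}
\begin{proof} Let $(K,D,h)$ witness that $\mu$ is reachable, and let $(K_d,D_d,h_d)$, for $d\in D$, be witnesses for the summands.
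We may assume that all of these spaces are pairwise disjoint. Put
$$K':=(K\setminus D)\cup\bigcup_{d\in D}K_d,\qquad D':=\bigcup_{d\in D}D_d,\qquad h':=h\cup\bigcup_{d\in D}h_d.$$
Let $\pi:K'\rightarrow K$ be the identity on $K\setminus D$ and send $K_d$ to $d$.
Make each $K_d$ an open subspace of $K'$. As basic neighborhoods of $y\in K\setminus D$, take the sets $\pi^{-1}[V]$ with $V$ a clopen neighborhood of $y$.
Then $(K',D',h')$ is a frame of the right size.

Suppose that $E\times K^*[i]$ is Lindel\"of, and let $\mathcal U$ be an open cover of $E\times K'[i]$.
Apply Lemma~\ref{rem} to the family of open rectangles $O\times V$ for which $O\times(\pi^{-1}[V]\cap K'[i])$ lies in a member of $\mathcal U$.
We get a countable $A\s D$ such that countably many members of $\mathcal U$ cover everything outside $\bigcup_{d\in A}E\times K_d[i]$.
This last set is a countable union of Lindel\"of spaces.
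\end{proof}

We turn to the successor step. Suppose that $\lambda$ is uncountable and $\square_\lambda$ holds.
That is, we have sets $C_\delta$, for nonzero limit $\delta<\lambda^+$, such that:
\begin{enumerate}
\item $C_\delta$ is a club in $\delta$ of order-type $\le\lambda$;
\item $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma\in\acc(C_\delta)$.\footnote{By $\acc(C_\delta)$ we mean the set of nonzero $\gamma<\delta$ with $\sup(C_\delta\cap\gamma)=\gamma$.}
\end{enumerate}
Put $C_{\beta+1}:=\{\beta\}$. Let $\rho$ be Todorcevic's function $\rho_2$, which counts the steps of a walk \cite{To2}.
It is defined by $\rho(\beta,\beta):=0$ and
$$\rho(\xi,\beta):=\rho(\xi,\min(C_\beta\setminus\xi))+1\quad\text{for }\xi<\beta.$$
Note that $\rho(\xi,\beta)=1$ iff $\xi\in C_\beta$. The next lemma is standard.

\begin{lemma}\label{walk} Suppose that $\gamma\le\beta<\lambda^+$, and $\gamma$ is a nonzero limit ordinal.
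\begin{enumerate}
\item If $\gamma\in\acc(C_\beta)$, then $\rho(\xi,\beta)=\rho(\xi,\gamma)$ for all $\xi<\gamma$.
\item The map $\xi\mapsto\rho(\xi,\beta)-\rho(\xi,\gamma)$ is constant on a tail of $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) For all $\xi<\gamma$, we have $\min(C_\beta\setminus\xi)=\min(C_\gamma\setminus\xi)$.

(2) We induct on $\beta$. By (1), we may assume that $\gamma<\beta$ and $C_\beta\cap\gamma$ is bounded in $\gamma$.
Put $\beta':=\min(C_\beta\setminus\gamma)$. Then $\gamma\le\beta'<\beta$, and $\rho(\xi,\beta)=\rho(\xi,\beta')+1$ on a tail of $\gamma$.
\end{proof}

Let $T$ be the set of all functions $t:\delta\rightarrow\mathbb Z$, with $\delta<\lambda^+$, such that for every nonzero limit $\gamma\le\delta$,
the map $\xi\mapsto t(\xi)-\rho(\xi,\gamma)$ is constant on a tail of $\gamma$. Then $T$ is closed under restrictions and under one-step extensions. Put:
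\begin{itemize}
\item $T_\delta:=\{t\in T\mid \dom(t)=\delta\}$;
\item $T^+:=\{t\in T\mid \cf(\dom(t))>\omega\}$;
\item $\Delta(t,u):=$ the length of the longest common initial segment of $t$ and $u$;
\item $U(t,\varepsilon):=\{u\in T\mid t\restriction(\varepsilon+1)\s u\ \&\ t\not\s u\}$, for $t\in T^+$ and $\varepsilon<\dom(t)$.
\end{itemize}

\begin{lemma}\label{tree} For every $\delta<\lambda^+$, we have $0<|T_\delta|\le\lambda$. There is no $g:\lambda^+\rightarrow\mathbb Z$ all of whose proper initial segments are in $T$.
\end{lemma}
\begin{proof} By Lemma~\ref{walk}(2), the map $\xi\mapsto\rho(\xi,\delta)$ on $\delta$ is in $T_\delta$.
For $\delta>0$, a member of $T_\delta$ is determined by one proper initial segment and one integer. So $|T_\delta|\le\lambda$ by induction.

Suppose that $g$ is as in the statement. By pressing down, there are $\alpha$, $m$, and stationarily many $\delta$ such that $g(\xi)=\rho(\xi,\delta)+m$ for all $\xi\in[\alpha,\delta)$.
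Put $A:=\{\xi\ge\alpha\mid g(\xi)=m+1\}$. Then $A\cap\delta=C_\delta\setminus\alpha$ for each of these $\delta$.
So $A$ is unbounded in $\lambda^+$ and its proper initial segments have order-type $\le\lambda$, which is impossible.
\end{proof}

The next lemma says that $T$ carries a Lindel\"of topology. For earlier results of this kind, see Juh\'asz--Weiss \cite{JW} and Usuba \cite{U1}.

\begin{lemma}\label{cover} Suppose that $\varepsilon(t)<\dom(t)$ is given for each $t\in T^+$. Then there is a countable $S\s T$ such that
$$T=S\cup\bigcup\{U(t,\varepsilon(t))\mid t\in S\cap T^+\}.$$
\end{lemma}
\begin{proof} Call a subset of $T$ \emph{small} if it is contained in $S\cup\bigcup\{U(t,\varepsilon(t))\mid t\in S\cap T^+\}$ for some countable $S$.
A countable union of small sets is small. Call $s\in T$ \emph{bad} if $\{u\in T\mid s\s u\}$ is not small. We have to show that the root is not bad.

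\begin{claim} If $s$ is bad and $\dom(s)\le\delta<\lambda^+$, then $s$ has a bad extension in $T_\delta$.
\end{claim}
\begin{proof} Let $M$ be a countable elementary submodel of a large enough $\mathcal H_\theta$ that contains $s$, $\delta$, $T$, the square sequence and the map $t\mapsto\varepsilon(t)$.
We shall show that every $u\supseteq s$ in $T$ belongs to $M$, or extends a member of $M\cap T_\delta$, or lies in $U(t,\varepsilon(t))$ for some $t\in M\cap T^+$.
The claim follows, since $M$ is countable.

Given $u$, consider the nonempty set
$$I:=\{\alpha\in M\mid \dom(s)\le\alpha\le\min\{\delta,\dom(u)\}\ \&\ u\restriction\alpha\in M\}.$$

$\br$ Suppose that $I$ has a largest element $\alpha$. All one-step extensions of $u\restriction\alpha$ are in $M$, so $\alpha=\delta$ or $\alpha=\dom(u)$, and we are done.

$\br$ Suppose that $I$ has no largest element. Put $\gamma:=\sup(I)$, and let $\gamma^*$ be the least ordinal in $M$ that is $\ge\gamma$.
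Then $\gamma^*\le\delta$, and $M\cap\gamma^*\s\gamma$. For $\alpha\in I$, the ordinal $\min(C_{\gamma^*}\setminus\alpha)$ is in $M$, and hence below $\gamma$.
So $\gamma=\gamma^*$ or $\gamma\in\acc(C_{\gamma^*})$.
By Lemma~\ref{walk}(1) and $u\restriction\gamma\in T$, there are $\alpha\in I$ and $m\in\mathbb Z$ such that $u(\xi)=\rho(\xi,\gamma^*)+m$ for all $\xi\in[\alpha,\gamma)$.
Define $t:\gamma^*\rightarrow\mathbb Z$ by
$$t(\xi):=\begin{cases}u(\xi),&\xi<\alpha\\ \rho(\xi,\gamma^*)+m,&\alpha\le\xi<\gamma^*.\end{cases}$$
Then $t\in M$ and $t\restriction\gamma=u\restriction\gamma$. Also, $t\in T$ by Lemma~\ref{walk}(2).
As $\gamma^*\notin I$, we have $t\not\s u$, and therefore $\gamma<\gamma^*$. Thus $M\cap\gamma^*$ is bounded in $\gamma^*$, which implies that $t\in T^+$.
Finally, $\varepsilon(t)\in M\cap\gamma^*\s\gamma$, so $u\in U(t,\varepsilon(t))$.
\end{proof}

Suppose that the root is bad. By the claim and Lemma~\ref{tree}, every bad node has two incomparable bad extensions.
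Since the levels of $T$ have size $\le\lambda$, there is $\delta<\lambda^+$ of cofinality $\omega_1$
such that every bad node of length $<\delta$ has two incomparable bad extensions of length $<\delta$.
By the claim, we may pick a bad $t\in T_\delta$. Then $t\restriction(\varepsilon(t)+1)$ is bad, and so it has a bad extension $s$ that is incomparable with $t$.
But all extensions of $s$ lie in $U(t,\varepsilon(t))$, so $s$ is not bad. This is a contradiction.
\end{proof}

Now let $(K,D,h)$ be a frame with $|K|=|D|=\lambda$. We identify $D$ with $\lambda$, and put
$$K':=T\cup(T^+\times(K\setminus D)),\qquad D':=T,\qquad h'(t,y):=h(y).$$
For $p\in K'$, let $\bar p$ be the node below $p$. That is, $\bar p:=p$ if $p\in T$, and $\bar p:=t$ if $p=(t,y)$.
For $t\in T^+$ and $\varepsilon<\dom(t)$, put
$$B(t,\varepsilon):=\{p\in K'\mid \bar p\in U(t,\varepsilon)\}\cup(\{t\}\times(K\setminus D)).$$
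Writing $\delta:=\dom(t)$, define the comparison map $f_t:B(t,0)\rightarrow K$ as follows:
\begin{itemize}
\item if $p=(u,y)$, where $u\s t$ and $\dom(u)\in\acc(C_\delta)\cup\{\delta\}$, then $f_t(p):=y$;
\item otherwise, $f_t(p):=\otp(C_\delta\cap\Delta(t,\bar p))$.
\end{itemize}
In the second case $\Delta(t,\bar p)<\delta$, so $f_t(p)$ is an element of $\lambda=D$.

\begin{lemma}\label{coh} Let $t,u\in T^+$ and $\varepsilon<\dom(t)$. Then there is $\varepsilon'<\dom(u)$ for which one of the following holds:
\begin{enumerate}
\item $B(u,\varepsilon')\cap B(t,\varepsilon)=\emptyset$;
\item $B(u,\varepsilon')\s B(t,\varepsilon)$, and $f_t$ is constant on $B(u,\varepsilon')$;
\item $B(u,\varepsilon')\s B(t,\varepsilon)$, and $f_t$ agrees with $f_u$ on $B(u,\varepsilon')$.
\end{enumerate}
\end{lemma}
\begin{proof} Write $\delta:=\dom(t)$ and $\gamma:=\dom(u)$.

$\br$ If $u=t$, then (3) holds with $\varepsilon':=\varepsilon$. If $t\subsetneq u$, then (1) holds with $\varepsilon':=\delta$.

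$\br$ If $t$ and $u$ are incomparable, let $\varepsilon':=\Delta(t,u)$. For every $p\in B(u,\varepsilon')$, the node $\bar p$ is incomparable with $t$, and $\Delta(t,\bar p)=\varepsilon'$.
So (1) or (2) holds.

$\br$ If $u\subsetneq t$ and $\gamma\le\varepsilon$, then every $p\in B(t,\varepsilon)$ has $u\subsetneq\bar p$. So (1) holds with $\varepsilon':=0$.

$\br$ Suppose that $u\subsetneq t$, $\varepsilon<\gamma$ and $\gamma\notin\acc(C_\delta)$. Let $\varepsilon':=\max\{\varepsilon,\sup(C_\delta\cap\gamma)\}$.
Every $p\in B(u,\varepsilon')$ is in $B(t,\varepsilon)$ and satisfies $\varepsilon'<\Delta(t,\bar p)\le\gamma$.
The interval $(\varepsilon',\gamma]$ is disjoint from $\acc(C_\delta)$, so $f_t(p)=\otp(C_\delta\cap\gamma)$. Thus (2) holds.

$\br$ Suppose that $u\subsetneq t$, $\varepsilon<\gamma$ and $\gamma\in\acc(C_\delta)$. Let $\varepsilon':=\varepsilon$.
Every $p\in B(u,\varepsilon)$ is in $B(t,\varepsilon)$ and satisfies $\Delta(t,\bar p)=\Delta(u,\bar p)$. Moreover, $\bar p\s t$ iff $\bar p\s u$.
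Since $C_\gamma=C_\delta\cap\gamma$, the definitions of $f_t(p)$ and $f_u(p)$ coincide. Thus (3) holds.
\end{proof}

For a clopen $V\s K$, put
$$W(t,\varepsilon,V):=\{p\in B(t,\varepsilon)\mid f_t(p)\in V\}.$$
Declare $O\s K'$ to be open iff for every $(t,y)\in O$ there are $\varepsilon<\dom(t)$ and a clopen $V\ni y$ with $W(t,\varepsilon,V)\s O$.
By Lemma~\ref{coh}, each $W(t,\varepsilon,V)$ is clopen. In particular, the sets $W(t,\varepsilon,V)$ with $y\in V$ form a base at $(t,y)$.

The points of $T$ are isolated. Suppose that $t\in T^+$, and $p\in K'$ is not in $\{t\}\times(K\setminus D)$.
Then $p\notin B(t,\varepsilon)$ for all large enough $\varepsilon$.
Also, any two points of $\{t\}\times(K\setminus D)$ are separated by a set of the form $W(t,0,V)$.
So $K'$ is Hausdorff and zero-dimensional, and $(K',D',h')$ is a frame. By Lemma~\ref{tree}, $|K'|=|D'|=\lambda^+$.

\begin{lemma}\label{succ} If $E\times K[i]$ is Lindel\"of, then so is $E\times K'[i]$.
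Consequently, if $\lambda$ is reachable and $\square_\lambda$ holds, then $\lambda^+$ is reachable.
\end{lemma}
\begin{proof} Let $\mathcal U$ be an open cover of $E\times K'[i]$. Fix $t\in T^+$, and write $\delta:=\dom(t)$.

Consider the rectangles $O\times V$, with $O$ open in $E$ and $V$ clopen in $K$, such that $O\times(W(t,\varepsilon,V)\cap K'[i])$ lies in a member of $\mathcal U$ for some $\varepsilon<\delta$.
These rectangles cover $E\times(K[i]\setminus D)$. By Lemma~\ref{rem}, there are a countable $A\s\lambda$
and such rectangles $O_j\times V_j$ ($j<\omega$), with witnesses $\varepsilon_j$, that cover $E\times(K[i]\setminus A)$.

Since $\cf(\delta)>\omega$, we may pick $\varepsilon(t)<\delta$ above all the $\varepsilon_j$,
and so large that $\otp(C_\delta\cap\varepsilon(t))$ is above every element of $A\cap\otp(C_\delta)$.
Then $f_t$ maps $B(t,\varepsilon(t))\cap K'[i]$ into $K[i]\setminus A$. It follows that
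$$E\times(B(t,\varepsilon(t))\cap K'[i])\s\bigcup_{j<\omega}O_j\times W(t,\varepsilon_j,V_j).$$
So the set on the left is covered by countably many members of $\mathcal U$.

Having defined $\varepsilon(t)$ for all $t\in T^+$, let $S$ be given by Lemma~\ref{cover}. Then
$$K'=S\cup\bigcup\{B(t,\varepsilon(t))\mid t\in S\cap T^+\}.$$
As $E$ is Lindel\"of and $S$ is countable, $E\times S$ is Lindel\"of. Altogether, $\mathcal U$ has a countable subcover.
\end{proof}

\begin{lemma}\label{all} If $\kappa$ satisfies the hypothesis of the main result, then $\kappa$ is reachable.
\end{lemma}
\begin{proof} We show by induction that every cardinal in $[\cont,\kappa]$ is reachable. Lemma~\ref{succ} handles successor cardinals.
A limit cardinal $\lambda\in(\cont,\kappa]$ is singular. So it is a sum of $\max\{\cont,\cf(\lambda)\}$ many cardinals from $[\cont,\lambda)$, and Lemma~\ref{sum} applies.
\end{proof}

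It remains to choose $(K^*,D^*,h^*)$. Let $n=1$. Partition the Cantor set into three Bernstein sets $D^*,R_0,R_1$.\footnote{A \emph{Bernstein set} is a subset of $2^\omega$ that meets every uncountable closed set, as does its complement. The Cantor set can be partitioned into $\cont$ many of them.}
Let $K^*$ be the Cantor set with the points of $D^*$ made isolated, and let $h^*$ take the value $i$ on $R_i$.
Given an open cover of $K^*[i]$, countably many of its members cover the trace on $K^*[i]$ of an open subset of $2^\omega$ containing $R_{1-i}$.
The complement of that open set is countable. So $K^*[i]$ is Lindel\"of.

Let $(K,D,h)$ witness that $\kappa$ is reachable. Taking $E$ to be a singleton, we see that $X_0:=K[0]$ and $X_1:=K[1]$ are Lindel\"of.
The diagonal of $D$ is a closed discrete subset of $X_0\times X_1$ of size $\kappa$. This proves the main result.\qed

\subsection*{Proof of Corollary \ref{corL}} In $L$, we have $\cont=\aleph_1$, every weakly inaccessible cardinal is inaccessible, and $\square_\lambda$ holds for all uncountable $\lambda$ \cite{Je}.
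So the main result applies to the given cardinal $\kappa$. The product $X_0\times X_1$ has size $\kappa$ and has a closed discrete subset of size $\kappa$.
Hence $\ell(X_0\times X_1)=\kappa$.

\subsection*{Proof of Corollary \ref{corM}} By the main result with $\kappa=\cont^+$, the principle $\square_\cont$ fails.
We now use a theorem of Jensen: if $\lambda$ is an uncountable cardinal and $\lambda^+$ is not Mahlo in $L$, then $\square_\lambda$ holds.\footnote{See \cite{Je}. For singular $\lambda$, one also uses the covering lemma.}

\section{A generalization}\label{sec3}
As in Theorem~B of \cite{Ri}, we can arrange that the failure appears only when all of $n+1$ factors are present.
For $\kappa=\cont$, examples of this kind are due to Przymusi\'nski \cite{Pr}.

\begin{ThB} Suppose that $\kappa$ satisfies the hypothesis of the main result, and $n$ is a positive integer.
Then there are zero-dimensional spaces $X_0,\ldots,X_n$ of size $\kappa$ such that:
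\begin{itemize}
\item $\prod_{j<m}X_{i_j}$ is Lindel\"of whenever $m<\omega$ and $\{i_j\mid j<m\}\subsetneq n+1$;
\item $\prod_{i\le n}X_i$ has a closed discrete subset of size $\kappa$.
\end{itemize}
\end{ThB}
\begin{proof} We use Przymusi\'nski's sets as the initial frame, and recall their construction.
Call a subset of $(2^\omega)^m$ \emph{thin} if it is covered by countably many hyperplanes $\{x\mid x_j=a\}$.

Let $F\s(2^\omega)^m$ be closed and not thin. Remove from $F$ all its relatively open thin subsets.
What remains is a nonempty perfect set $F'$, in which every hyperplane is nowhere dense.
So the set of pairs $(x,y)\in F'\times F'$ such that $x_j=y_l$ for some $j,l<m$ is closed and nowhere dense.
By Mycielski's theorem \cite{My}, $F'$ contains $\cont$ many points no two of which form such a pair.

A recursion of length $\cont$ therefore yields pairwise disjoint sets $R_0,\ldots,R_{n+1}\s 2^\omega$
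such that, for all $k\le n+1$ and $m\ge1$, the set $(R_k)^m$ meets every closed subset of $(2^\omega)^m$ that is not thin.
Put $D^*:=2^\omega\setminus\bigcup_{k\le n}R_k$. It contains $R_{n+1}$, so it has size $\cont$.
Let $K^*$ be the Cantor set with the points of $D^*$ made isolated, and let $h^*$ take the value $k$ on $R_k$.

Fix $k\le n$. We show by induction on $m$ that $\prod_{j<m}K^*[i_j]$ is Lindel\"of whenever $k\notin\{i_j\mid j<m\}$.
This product contains $(R_k)^m$. Given an open cover, countably many of its members cover the trace of an open subset of $(2^\omega)^m$ containing $(R_k)^m$.
The complement of that open set is thin, and the induction hypothesis takes care of each hyperplane.

Finally, let $(K,D,h)$ be given by Lemma~\ref{all}, and put $X_i:=K[i]$.
By the definition of reachability, we may replace the factors $K^*[i_j]$ by $X_{i_j}$ one at a time, and the product stays Lindel\"of.
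The diagonal of $D$ witnesses the second clause.
\end{proof}

\begin{cor} For $\kappa$ and $n$ as in Theorem~B, there are topological groups $G_0,\ldots,G_n$ such that the product of any $n$ of them is countably tight,
while $t(\prod_{i\le n}G_i)=\kappa$.
\end{cor}
\begin{proof} Let $G_i:=C_p(X_i)$ be the group of continuous real functions on $X_i$, with the topology of pointwise convergence.
Then $\prod_{i\in I}G_i=C_p(\bigoplus_{i\in I}X_i)$. Now apply the Arhangel'skii--Pytkeev theorem,
which says that $t(C_p(X))=\sup_{m<\omega}\ell(X^m)$ for every Tychonoff space $X$ \cite[Theorem~II.1.1]{Ar}.
\end{proof}

\section{Two related problems}\label{sec4}
At the first step above the continuum, we can make all points $G_\delta$. To do so, we reserve a separate Bernstein set for each order-type.

\begin{ThC} If $\square_\cont$ holds, then there are zero-dimensional Lindel\"of spaces $X_0,X_1$ of size $\cont^+$, with points $G_\delta$,
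such that $X_0\times X_1$ has a closed discrete subset of size $\cont^+$.
\end{ThC}
\begin{proof} Partition $2^\omega$ into Bernstein sets $D$ and $R_{\xi,i}$, for $\xi\le\cont$ and $i<2$.
Let $K$ be the Cantor set with the points of $D$ made isolated. Build $T$ and $K'$ from $K$ as in Section~\ref{sec2}, with $\lambda=\cont$; the function $h$ plays no role here.
For $i<2$, consider the subspace
$$X_i:=T\cup\{(t,y)\mid t\in T^+\ \&\ y\in R_{\otp(C_{\dom(t)}),i}\}.$$
As $X_0\cap X_1=T$, the diagonal of $T$ is closed and discrete in $X_0\times X_1$.

Fix $i<2$ and $t\in T^+$. Write $\delta:=\dom(t)$ and $\xi:=\otp(C_\delta)$.
For $p\in B(t,0)\cap X_i$ with $\bar p\neq t$, put $\eta(p):=\otp(C_\delta\cap\Delta(t,\bar p))$.
Then $\eta(p)<\xi$. By the coherence of the square sequence, we have:
\begin{equation}\tag{$*$}\text{either }f_t(p)=\eta(p)\in D,\text{ or }f_t(p)\in R_{\eta(p),i}.\end{equation}
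So, for $y\in R_{\xi,i}$, the only point of $X_i$ that $f_t$ maps to $y$ is $(t,y)$.
Hence $\{(t,y)\}$ is the intersection of the countably many sets $W(t,0,V)\cap X_i$, where $V$ ranges over the clopen neighborhoods of $y$ in $2^\omega$.
The points of $T$ are isolated, so all points of $X_i$ are $G_\delta$.

Next, let $\mathcal U$ be an open cover of $X_i$. There are clopen sets $V_j\s2^\omega$ and ordinals $\varepsilon_j<\delta$, for $j<\omega$,
such that the $V_j$ cover $R_{\xi,i}$, and each $W(t,\varepsilon_j,V_j)\cap X_i$ lies in a member of $\mathcal U$.
The closed set $A:=2^\omega\setminus\bigcup_jV_j$ misses a Bernstein set, so it is countable.
By $(*)$, the value $f_t(p)$ determines $\eta(p)$, and so $\{\eta(p)\mid f_t(p)\in A\}$ is countable.
As $\cf(\delta)>\omega$, there is $\varepsilon(t)<\delta$, above all the $\varepsilon_j$, such that $f_t$ takes no value in $A$ on $B(t,\varepsilon(t))\cap X_i$.
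This set is then covered by countably many members of $\mathcal U$.
Since $t\in T^+$ was arbitrary, Lemma~\ref{cover} now gives a countable subcover, as in the proof of Lemma~\ref{succ}.
\end{proof}

Thus, if every Lindel\"of space with points $G_\delta$ has size $\le\cont$, then $\cont^+$ is Mahlo in $L$.
Together with Corollary~\ref{corM}, this answers Question~(2).
Theorem~C also applies in every $ccc$ extension of $L$, so it gives examples in models of Martin's Axiom where $2^{\aleph_1}=\cont$.

For tightness, no square is needed. The \emph{sequential fan} over a set $\Sigma$ is the space $(\Sigma\times\omega)\cup\{\infty\}$,
in which all points other than $\infty$ are isolated, and a neighborhood of $\infty$ must contain a tail of $\{s\}\times\omega$ for each $s\in\Sigma$.
It is countably tight.

\begin{ThD} For every infinite cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
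\item $\lambda^+$ is $\omega_1$-strongly compact;
\item $t(X\times Y)\le\lambda$ for all countably tight spaces $X,Y$;
\item $t(X\times Y)\le\lambda$ for every countably tight space $X$ and every sequential fan $Y$.
\end{enumerate}
\end{ThD}
\begin{proof} $(1)\Rightarrow(2)$ is Usuba's argument \cite{U4}. Suppose that $A\s X\times Y$, and $(x,y)$ is not in the closure of any $a\in[A]^{\le\lambda}$.
For each such $a$, pick a neighborhood $O_a\times O'_a$ of $(x,y)$ that misses $a$.
By (1), there is a countably complete ultrafilter on $[A]^{\le\lambda}$ that contains $\{a\mid z\in a\}$ for every $z\in A$.
Let $O$ be the set of points that belong to $O_a$ for almost all $a$, and define $O'$ likewise.
A countable set disjoint from $O$ is disjoint from some $O_a$. As $X$ is countably tight, $O$ is a neighborhood of $x$. Similarly, $O'$ is a neighborhood of $y$.
Since $O\times O'$ misses $A$, the point $(x,y)$ is not in the closure of $A$.

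$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Suppose that $F$ is a $\lambda^+$-complete filter on a set $I$ that does not extend to a countably complete ultrafilter.
Let $\Sigma$ be the set of $\s$-increasing sequences $s=\langle s_m\mid m<\omega\rangle$ of nonempty subsets of $I$ whose union is in $F$.
Let $Y$ be the sequential fan over $\Sigma$.
Let $X$ consist of the nonempty subsets of $I$, as isolated points, together with a point $\infty$.
The basic neighborhoods of $\infty$ are the sets $X\setminus(U_1\cup\dots\cup U_d)$, where $U_1,\ldots,U_d$ are ultrafilters on $I$.\footnote{This space is a close relative of $C_p(\beta I)$.
The link between products of $C_p(Z)$ and $G_\delta$-covers of $Z$ is due to Uspenskii \cite{Us}, and the relevant covers of $\beta I$ were used in \cite{U3}.}

If a family of subsets of $I$ is not covered by $d$ ultrafilters, then, by the compactness of $(\beta I)^d$, neither is some finite subfamily.
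So a family that accumulates at $\infty$ has a countable subfamily that does. That is, $X$ is countably tight. Put
$$A:=\{(s_m,(s,m))\mid s\in\Sigma,\ m<\omega\}.$$

Let $U_1,\ldots,U_d$ be ultrafilters on $I$. Each $U_j$ either fails to extend $F$ or fails to be countably complete.
In both cases, there is $s^j\in\Sigma$ with no term in $U_j$. Intersect these sequences termwise, and discard any empty terms.
The result is some $s\in\Sigma$ with no term in $U_1\cup\dots\cup U_d$. It follows that $(\infty,\infty)$ is in the closure of $A$.

On the other hand, a subset $a\s A$ of size $\le\lambda$ involves at most $\lambda$ many $s\in\Sigma$. So there is $i\in I$ that belongs to $\bigcup_ms_m$ for each of them.
Let $O$ be the neighborhood of $\infty$ in $X$ obtained by removing the principal ultrafilter at $i$.
Let $O'$ be the neighborhood of $\infty$ in $Y$ obtained by removing, for each of these $s$, the finitely many pairs $(s,m)$ with $i\notin s_m$.
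Then $O\times O'$ misses $a$. Hence $t(X\times Y)>\lambda$.
\end{proof}

The least $\omega_1$-strongly compact cardinal, if there is one, is not a successor cardinal \cite{BM}, and every larger cardinal is $\omega_1$-strongly compact as well.
So Clause~(2) holds exactly when there is an $\omega_1$-strongly compact cardinal $\le\lambda$. This answers Question~(3) affirmatively.

\section*{Concluding Remarks}
$\bullet$ The induction of Section~\ref{sec2} halts at the first weakly inaccessible cardinal above $\cont$.
We do not know whether, in $L$, every uncountable cardinal is the Lindel\"of degree of a product of two Lindel\"of spaces.

$\bullet$ The proof of Theorem~C spends one Bernstein set on each order-type, and there are only $\cont$ many disjoint ones.
So it does not iterate, and we do not know whether the spaces of the main result can be given $G_\delta$ points when $\kappa>\cont^+$.

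$\bullet$ The tree $T$ is where the main result goes beyond \zfc. It remains open whether \zfc\ alone
provides two Lindel\"of spaces whose product has Lindel\"of degree greater than $\cont$.

\end{document}
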